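\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\CO}{C_0^{\infty}(\Omega)}
\newcommand{\II}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fin}{\ $\blacksquare$\medskip}

\title{A Short Proof of the Rellich-Sobolev Inequalities\\
and Related Improvements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tertikas and Zographopoulos showed that the Rellich and Hardy-Rellich
inequalities, with their best constants, admit a critical Sobolev
remainder with a logarithmic weight. We obtain both results from one
short argument: the ordinary Sobolev inequality is applied on annuli, and
the pieces are summed by means of the one-dimensional Hardy inequality.
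The function is not separated into radial and non-radial parts, and no
weighted Sobolev inequality is quoted. We also give short proofs of the
weighted inequalities, of their series improvements and of the optimality
of the constants. Finally, we derive the Hardy-Rellich inequality for all
$N\geq5$ from a single square.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\RN$ be a bounded domain containing the origin and let
$D\geq\sup_{x\in\Omega}|x|$. For $N\geq3$ and $u\in\CO$ we have Hardy's
inequality
\[
\int_\Omega|\nabla u|^2dx\geq\Big(\frac{N-2}{2}\Big)^2
\int_\Omega\frac{u^2}{|x|^2}\,dx .
\]
Its constant is sharp, but Brezis and V\'azquez \cite{bv} found that there
is room for further terms on the right. Filippas and Tertikas \cite{ft}
added a critical Sobolev term, and also an infinite series, with weights
built from the functions
\[
X_1=\Big(1-\log\frac{|x|}{D}\Big)^{-1},\qquad
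X_{i+1}=(1-\log X_i)^{-1},\quad i=1,2,\ldots
\]

For $N\geq5$ there are two analogues of second order, the Rellich and the
Hardy-Rellich inequality:
\begin{equation}\label{rel}
\int_{\RN}(\Delta u)^2dx\geq\Big(\frac{N(N-4)}{4}\Big)^2
\int_{\RN}\frac{u^2}{|x|^4}\,dx,\qquad u\in C_0^\infty(\RN),
\end{equation}
\begin{equation}\label{hr}
\int_{\RN}(\Delta u)^2dx\geq\frac{N^2}{4}
\int_{\RN}\frac{|\nabla u|^2}{|x|^2}\,dx,\qquad u\in C_0^\infty(\RN).
\end{equation}
The second is due to Tertikas and Zographopoulos \cite{tz}. Other proofs,
which also cover lower dimensions with the appropriate constants, are in
\cite{be,gm,ca,bc}. Our main purpose is to give a simple proof of the
following strengthening of both inequalities, which is Theorem 1.1 of
\cite{tz}.

\begin{theorem}\label{A}
{\bf (Rellich-Sobolev inequalities)} If $N\geq5$, there is $c>0$,
depending only on $N$, such that every $u\in H_0^2(\Omega)$ satisfies
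\begin{align}
\int_\Omega(\Delta u)^2dx&\geq\Big(\frac{N(N-4)}{4}\Big)^2
\int_\Omega\frac{u^2}{|x|^4}\,dx
+c\Big(\int_\Omega|u|^{\frac{2N}{N-4}}X_1^{\frac{2(N-2)}{N-4}}dx
\Big)^{\frac{N-4}{N}},\label{A1}\\
\int_\Omega(\Delta u)^2dx&\geq\frac{N^2}{4}
\int_\Omega\frac{|\nabla u|^2}{|x|^2}\,dx
+c\Big(\int_\Omega|\nabla u|^{\frac{2N}{N-2}}X_1^{\frac{2(N-1)}{N-2}}dx
\Big)^{\frac{N-2}{N}}.\label{A2}
\end{align}
\end{theorem}

The proof in \cite{tz} controls the non-radial part of $u$ by comparing
quadratic forms on each spherical harmonic. The radial part is then
estimated by a weighted inequality of Maz'ya for (\ref{A1}), and by the
Hardy-Sobolev inequality of \cite{ft} for (\ref{A2}). Barbatis and
Tertikas \cite{bt} follow the same plan for the analogue of (\ref{A2})
when $N=3,4$. By a longer argument they also find the best Sobolev
constant in a modified form of (\ref{A1}).

We need none of these estimates. Cut $u$ into pieces on the annuli
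$j\leq1/X_1\leq j+1$, and let $b_j$ be the biharmonic energy of the $j$-th
piece. We show that the deficit in (\ref{hr}) bounds both $\sup_j b_j/j$
and $\sum_j b_j/j^2$. These two bounds and the ordinary Sobolev inequality
give (\ref{A1}) and (\ref{A2}) at once. The only other facts used are
Hardy's inequality on a half-line and the value $N-1$ of the first
positive eigenvalue of the sphere.

The same preliminaries give the weighted results of \cite{tz}. For
$0\leq m<\frac{N-4}{2}$ we set
\[
\beta=\frac{N-4-2m}{2},\qquad\gamma=\frac{N+2m}{2},\qquad
\lambda_\ell=\ell(N+\ell-2),\quad\ell=0,1,\ldots
\]
The coefficient of the $k$-th term of a series will be called \emph{best}
if it cannot be increased when the earlier terms are kept and the later
ones are deleted.

\begin{theorem}\label{B}
{\bf (Improved Rellich inequality)} If $N\geq5$ and
$0\leq m<\frac{N-4}{2}$, every $u\in\CO$ satisfies
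\begin{equation}\label{B1}
\int_\Omega\frac{(\Delta u)^2}{|x|^{2m}}\,dx\geq
\beta^2\gamma^2\int_\Omega\frac{u^2}{|x|^{2m+4}}\,dx
+\frac{\beta^2+\gamma^2}{4}\sum_{i=1}^\infty
\int_\Omega\frac{u^2}{|x|^{2m+4}}X_1^2\cdots X_i^2\,dx .
\end{equation}
The constant $\beta^2\gamma^2$ and all the coefficients of the series are
best.
\end{theorem}

Since $\frac14(\beta^2+\gamma^2)=(1+m)^2+\frac18(N+2m)(N-4-2m)$, this is
the content of Theorems 1.4 and 1.6 of \cite{tz}. The next statement
contains Theorems 1.5, 1.7 and 1.8 of that paper.

\begin{theorem}\label{C}
{\bf (Improved Hardy-Rellich inequality)} Let $N\geq5$,
$0\leq m<\frac{N-4}{2}$ and
\[
a_{m,N}=\min_{\ell\geq0}
\frac{(\lambda_\ell+\beta\gamma)^2}{\lambda_\ell+\beta^2},\qquad
m^*=\frac{2\sqrt{N^2-N+1}-(N+4)}{6}.
\]
Every $u\in\CO$ satisfies
\begin{equation}\label{C1}
\int_\Omega\frac{(\Delta u)^2}{|x|^{2m}}\,dx\geq
a_{m,N}\int_\Omega\frac{|\nabla u|^2}{|x|^{2m+2}}\,dx
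+\frac14\sum_{i=1}^\infty
\int_\Omega\frac{|\nabla u|^2}{|x|^{2m+2}}X_1^2\cdots X_i^2\,dx ,
\end{equation}
and $a_{m,N}$ is the best constant. If $m\leq m^*$, in particular if
$m=0$, then $a_{m,N}=\gamma^2$ and all the coefficients of the series are
best. If $m>m^*$, then $0<a_{m,N}<\gamma^2$.
\end{theorem}

Several of our tools are borrowed. The Emden-Fowler identities of
Lemma \ref{id} are those of Caldiroli and Musina \cite{cm} and of Berchio
and Caldiroli \cite{bc}; see \cite{hy} for related formulas. They are used
in \cite{bc} to compute $a_{m,N}$, with the test functions (\ref{test1})
below, and to obtain a first logarithmic remainder. Lemma \ref{hardy} is
the one-dimensional form of the series of \cite{ft}. Summing Sobolev
inequalities over annuli is a familiar device, used for example in
\cite{ns}, and cutting off a ground state as in (\ref{test2}) is standard
in criticality theory \cite{dfp}. The point of the present proof is the
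pair of bounds (\ref{two}), which makes the summation work in the presence
of the sharp Rellich and Hardy-Rellich terms.

Section 2 collects the identities and inequalities we need. The three
inequalities above are proved in Section 3. The whole proof of
Theorem \ref{A} consists of Lemmas \ref{id} and \ref{coer} and the first
argument of that section. In Section 4 we deal with the best constants and
check that the powers of $X_1$ in Theorem \ref{A} cannot be lowered.
Section 5, which is independent of the others, proves (\ref{hr}) without
any information about the sphere. We do not discuss the results of
\cite{tz} on non-improvable potentials or on polyharmonic operators.

\medskip
\emph{Notation}: We write $r=|x|$, $\sigma=x/r$ and $S=S^{N-1}$. The
gradient on $S$ is $\nabla_S$, and $L=-\Delta_S$ is the Laplace-Beltrami
operator, with eigenvalues $\lambda_\ell$. The norm and inner product of
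$L^2(\mathbb{R}\times S)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
As in \cite{tz}, we name the two deficits:
\begin{align*}
I[u]&=\int_\Omega\frac{(\Delta u)^2}{|x|^{2m}}\,dx
-\beta^2\gamma^2\int_\Omega\frac{u^2}{|x|^{2m+4}}\,dx,\\
\II[u]&=\int_\Omega\frac{(\Delta u)^2}{|x|^{2m}}\,dx
-\gamma^2\int_\Omega\frac{|\nabla u|^2}{|x|^{2m+2}}\,dx .
\end{align*}

\section{Preliminaries}

\subsection{Identities}

Extend $u\in\CO$ by zero and put
\[
t=1-\log\frac rD,\qquad w(t,\sigma)=r^{\beta}u(r\sigma).
\]
Then $X_1=1/t$ in $\Omega$, and $w$ vanishes for $t\leq1$. As
$t\to\infty$, $w$ and all its derivatives are $O(e^{-\beta t})$, so
integration by parts in $t$ produces no boundary terms. A prime denotes
$\partial_t=-r\partial_r$. From
$r^2\Delta=r\partial_r(r\partial_r+N-2)-L$ and $\beta+\gamma=N-2$ we get
\begin{align}
G:=r^{\beta+1}\nabla u&=-(w'+\beta w)\sigma+\nabla_Sw,\label{grad}\\
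r^{\beta+2}\Delta u&=w''-(\gamma-\beta)w'-(L+\beta\gamma)w.\label{lap}
\end{align}

\begin{lemma}\label{id}
For $u\in\CO$ we have
\begin{align}
\int_\Omega\frac{u^2}{|x|^{2m+4}}\,dx&=\|w\|^2,\label{i0}\\
\int_\Omega\frac{|\nabla u|^2}{|x|^{2m+2}}\,dx&=\|G\|^2
=\|w'\|^2+\langle(L+\beta^2)w,w\rangle,\label{i1}\\
\int_\Omega\frac{(\Delta u)^2}{|x|^{2m}}\,dx
&=\|w''\|^2+(\beta^2+\gamma^2)\|w'\|^2+2\|\nabla_Sw'\|^2
+\|(L+\beta\gamma)w\|^2.\label{i2}
\end{align}
\end{lemma}
\emph{Proof}\, Since $dx=r^Ndt\,d\sigma$ and $N=2\beta+2m+4$, the three
integrals are the squared norms of $w$, of (\ref{grad}) and of
(\ref{lap}). The function $w'$ is orthogonal to $w$, $w''$ and $Lw$. Hence
the only cross term that survives on expanding the squares is
\[
-2\langle w'',(L+\beta\gamma)w\rangle
=2\|\nabla_Sw'\|^2+2\beta\gamma\|w'\|^2.\qquad\blacksquare
\]

Put $\kappa=\gamma(\gamma-2\beta)$, so that
\begin{equation}\label{alg}
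(\lambda+\beta\gamma)^2-\gamma^2(\lambda+\beta^2)=\lambda(\lambda-\kappa).
\end{equation}
Subtracting $\gamma^2$ times (\ref{i1}) from (\ref{i2}) gives
\begin{equation}\label{def}
\II[u]=\|w''\|^2+\beta^2\|w'\|^2+2\|\nabla_Sw'\|^2
+\langle L(L-\kappa)w,w\rangle .
\end{equation}

\subsection{Inequalities}

\begin{lemma}\label{coer}
Let $N\geq5$, $m=0$ and $u\in\CO$. Then
\[
E:=\|w''\|^2+\|w'\|^2+\|Lw\|^2\leq16\,\II[u]\leq16\,I[u].
\]
\end{lemma}
\emph{Proof}\, Here $\beta\geq\frac12$ and
$\kappa=\frac{N(8-N)}{4}\leq\frac{15}{4}$. An eigenvalue $\lambda$ of $L$
is either $0$ or at least $N-1\geq4$, so
$\lambda(\lambda-\kappa)\geq\lambda^2/16$. The first inequality now
follows from (\ref{def}). The second holds because
$\|G\|^2\geq\beta^2\|w\|^2$ by (\ref{i1}).\fin

The next lemma serves for Theorems \ref{B} and \ref{C}. Regard the $X_i$
as functions of $t\geq1$, fix $k\geq1$, and let
\[
Y_i=X_1\cdots X_i,\qquad\eta=\sum_{i=1}^kY_i,\qquad V=\sum_{i=1}^kY_i^2 .
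\]
From $X_1=1/t$ and $1/X_{i+1}=1-\log X_i$ we find by induction that
$(1/X_{i+1})'=-(\log X_i)'=Y_i$. Therefore
\begin{equation}\label{ric}
Y_i'=-Y_i(Y_1+\cdots+Y_i),\qquad 2\eta'+\eta^2=-V .
\end{equation}

\begin{lemma}\label{hardy}
For $f\in H_0^1(1,\infty)$ we have
\[
\int_1^\infty f'^2dt-\frac14\int_1^\infty Vf^2dt
=\int_1^\infty\Big(f'-\frac\eta2f\Big)^2dt\geq0 .
\]
\end{lemma}
\emph{Proof}\, Expand the square, replace $-\int\eta ff'$ by
$\frac12\int\eta'f^2$, and use (\ref{ric}).\fin

For $k=1$ this gives the classical inequality
$\int_1^\infty t^{-2}f^2dt\leq4\int_1^\infty f'^2dt$.

\section{Rellich-Sobolev and Improved Inequalities}

We use the ordinary Sobolev inequality in the following form: for
$N\geq5$ and $v\in C_0^\infty(\RN)$,
\begin{equation}\label{sob}
\|v\|_{L^{2N/(N-4)}}\leq C\|\nabla v\|_{L^{2N/(N-2)}}
\leq C'\|D^2v\|_{L^2}=C'\|\Delta v\|_{L^2}.
\end{equation}
In this section $C$ and $C'$ stand for constants depending only on $N$.

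\medskip\noindent
\emph{Proof of Theorem \ref{A}}\, Let $m=0$ and suppose first that
$u\in\CO$. Fix $\chi\in C_0^\infty(-1,2)$ with $\chi=1$ on $[0,1]$, and
set
\[
u_j=\chi(t-j)\,u,\qquad b_j=\int_{\RN}(\Delta u_j)^2dx,\qquad
j=1,2,\ldots
\]
Applying (\ref{lap}) to $\chi(t-j)w$ and using the Leibniz rule, we obtain
\[
b_j\leq C\int_{j-1}^{j+2}\!\!\int_S
\big(w''^2+w'^2+(Lw)^2\big)\,d\sigma\,dt
+C\int_{j-1}^{j+2}\!\!\int_Sw^2\,d\sigma\,dt .
\]
The first integrand has total integral $E$. As for the second, $w$
vanishes for $t\leq1$, so the Cauchy-Schwarz and Hardy inequalities in the
variable $t$ give
\[
\int_Sw^2(t,\sigma)\,d\sigma\leq tE\quad(t\geq0),\qquad
\int_1^\infty\!\!\int_S\frac{w^2}{t^2}\,d\sigma\,dt\leq4E .
\]
We have $t\leq3j$ on $(j-1,j+2)$, and no point lies in more than three of
these intervals. Hence
\begin{equation}\label{two}
\sup_{j\geq1}\frac{b_j}{j}\leq CE,\qquad
\sum_{j=1}^\infty\frac{b_j}{j^2}\leq CE .
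\end{equation}
Now let $(F,p)$ be either $(u,\frac{2N}{N-4})$ or
$(\nabla u,\frac{2N}{N-2})$. On the annulus $j<t<j+1$ we have $u=u_j$ and
$X_1\leq1/j$. Applying (\ref{sob}) to each $u_j$ and then using
(\ref{two}), we conclude that
\[
\int_\Omega|F|^pX_1^{1+\frac p2}dx
\leq C\sum_{j=1}^\infty\frac{b_j^{p/2}}{j^{1+p/2}}
=C\sum_{j=1}^\infty\Big(\frac{b_j}{j}\Big)^{\frac p2-1}\frac{b_j}{j^2}
\leq C'E^{\frac p2}.
\]
The exponent $1+\frac p2$ is $\frac{2(N-2)}{N-4}$ in the first case and
$\frac{2(N-1)}{N-2}$ in the second. So Lemma \ref{coer} gives (\ref{A1})
and (\ref{A2}).

A general $u\in H_0^2(\Omega)$ is the $H^2$ limit of functions in $\CO$
which, together with their gradients, converge almost everywhere. The
left-hand sides converge, and Fatou's lemma applies to each term on the
right.\fin

\noindent
\emph{Proof of (\ref{B1})}\, Since $L\geq0$, we have
$\|(L+\beta\gamma)w\|\geq\beta\gamma\|w\|$. Thus (\ref{i2}) and
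Lemma \ref{hardy}, applied for each fixed $\sigma$, give
\[
I[u]\geq(\beta^2+\gamma^2)\|w'\|^2\geq\frac{\beta^2+\gamma^2}{4}
\int_1^\infty\!\!\int_SVw^2\,d\sigma\,dt .
\]
Return to the variable $x$ and let $k\to\infty$.\fin

\noindent
\emph{Proof of (\ref{C1})}\, Write $a=a_{m,N}$. By its definition,
$\|(L+\beta\gamma)w\|^2\geq a\langle(L+\beta^2)w,w\rangle$, and the choice
$\ell=0$ shows that $a\leq\gamma^2$. So (\ref{i1}), (\ref{i2}) and
(\ref{grad}) give
\[
\int_\Omega\frac{(\Delta u)^2}{|x|^{2m}}\,dx
-a\int_\Omega\frac{|\nabla u|^2}{|x|^{2m+2}}\,dx
\geq\|w''\|^2+\beta^2\|w'\|^2+\|\nabla_Sw'\|^2=\|G'\|^2 .
\]
Apply Lemma \ref{hardy} to the Cartesian components of $G$ and let
$k\to\infty$. This proves (\ref{C1}).

The quotients defining $a$ are positive and tend to infinity, so $a>0$. By
(\ref{alg}), $a=\gamma^2$ exactly when $\kappa\leq\lambda_1=N-1$. As
$\kappa=3\gamma^2-2(N-2)\gamma$, this means
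$3\gamma\leq N-2+\sqrt{N^2-N+1}$, that is, $m\leq m^*$.\fin

\section{Best Constants}

Fix $\psi\in C_0^\infty(1,2)$ with $\int\psi^2=1$, and let $\phi_\ell$ be
an eigenfunction of $L$ for $\lambda_\ell$, normalized in $L^2(S)$. Each
function $w$ below has compact support in $\{t>n\}$. For large $n$ it
therefore corresponds to a function $u\in\CO$. We let $n\to\infty$, with
$N$, $m$, $k$, $\ell$ and $\psi$ fixed.

\medskip\noindent
\emph{The leading constants}\, Take
\begin{equation}\label{test1}
w=\psi(t/n)\,\phi_\ell(\sigma).
\end{equation}
Every term in Lemma \ref{id} that contains a $t$-derivative is $O(1/n)$.
Up to this error, the integrals (\ref{i0}), (\ref{i1}) and (\ref{i2})
equal $n$, $(\lambda_\ell+\beta^2)n$ and $(\lambda_\ell+\beta\gamma)^2n$.
Hence $\beta^2\gamma^2$ and $a_{m,N}$ are best. For $m=0$ these are also
the leading constants of Theorem \ref{A}.

When $m=\ell=0$, both deficits are $O(1/n)$. For either pair $(F,p)$ of
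Section 3, the integral $\int_\Omega|F|^pX_1^\theta dx$ is comparable to
$n^{1-\theta}$. So Theorem \ref{A} fails with any exponent
$\theta<1+\frac p2$.\fin

\noindent
\emph{Completion of the proofs of Theorems \ref{B} and \ref{C}}\, Let
$h=Y_k^{-1/2}$ and $s=1/X_{k+1}$. Then $s\leq t$ and $ds=h^{-2}dt$, while
(\ref{ric}) gives $h'=\frac12\eta h$ and $h''=-\frac14Vh$. Take
\begin{equation}\label{test2}
w=f(t)\,\phi_0,\qquad f=h\,\psi(s/n).
\end{equation}
Differentiating, we find
\[
f'=\frac\eta2f+\frac{\psi'(s/n)}{nh},\qquad
f''=-\frac V4f+\frac{\psi''(s/n)}{n^2h^3}.
\]
Lemma \ref{hardy} and the change of variable $t\mapsto s$ give
\begin{equation}\label{main}
\int Y_k^2f^2dt=n,\qquad
\int f'^2dt=\frac14\int Vf^2dt+O(1/n).
\end{equation}
Since $Y_i\leq1/t$ for all $i$, we have $|f|+t|f'|+t^2|f''|\leq Ch$ with
$C$ independent of $n$. Also $h^2=O(t^{3/2})$, so that
$\int_1^\infty h^2t^{-3}dt<\infty$. It follows that
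\begin{equation}\label{err}
\int f''^2dt=O(1),\qquad
\int Y_i^2(f'+\beta f)^2dt=\beta^2\int Y_i^2f^2dt+O(1),\quad i\leq k .
\end{equation}
By (\ref{i2}), (\ref{def}), (\ref{main}) and (\ref{err}),
\begin{align*}
I[u]&=\frac{\beta^2+\gamma^2}{4}\sum_{i=1}^k\int Y_i^2f^2dt+O(1),\\
\II[u]&=\frac14\sum_{i=1}^k\int Y_i^2(f'+\beta f)^2dt+O(1).
\end{align*}
These sums are the first $k$ terms of the series in (\ref{B1}) and
(\ref{C1}). Their $k$-th integrals are $n$ and $\beta^2n+O(1)$, which tend
to infinity. Hence the $k$-th coefficient cannot be increased in
(\ref{B1}), nor in (\ref{C1}) when $a_{m,N}=\gamma^2$.\fin

\section{Inequality (\ref{hr}) from a Single Square}

Gesztesy and Littlejohn \cite{gl} obtained (\ref{hr}) for $N\geq8$ by
expanding the square of a scalar expression. The square of a trace-free
matrix, in the manner of Bochner and Lichnerowicz, reaches every $N\geq5$.
Let $u_r=\sigma\cdot\nabla u$, let $g=\nabla u-u_r\sigma$ be the
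tangential gradient, and put
\[
M=D^2u+\frac Br,\qquad
B=\frac N2\,u_r\,\sigma\otimes\sigma
+\frac{N-2}{2}(\sigma\otimes g+g\otimes\sigma).
\]

\begin{theorem}
For $N\geq5$ and $u\in C_0^\infty(\RN)$ we have
\[
\int_{\RN}(\Delta u)^2dx-\frac{N^2}{4}\int_{\RN}\frac{|\nabla u|^2}{r^2}dx
=\frac{N^2(N-5)}{4(N-1)}\int_{\RN}\frac{|g|^2}{r^2}dx
+\frac{N}{N-1}\int_{\RN}\Big|M-\frac{\tr M}{N}\,\mathrm{Id}\Big|^2dx .
\]
\end{theorem}
\emph{Proof}\, Write $J=\int(\Delta u)^2=\int|D^2u|^2$,
$R=\int r^{-2}u_r^2$ and $T=\int r^{-2}|g|^2$. Integration by parts along
rays gives $\int r^{-1}\partial_r\varphi=-(N-2)\int r^{-2}\varphi$ for
$\varphi=u_r^2$ and for $\varphi=|g|^2$. Since
$D^2u\,\sigma=u_{rr}\sigma+\partial_rg$ and $\partial_rg\perp\sigma$, we
have
\[
2\,D^2u:B=\partial_r\Big(\frac N2u_r^2+(N-2)|g|^2\Big),\qquad
|B|^2=\frac{N^2}{4}u_r^2+\frac{(N-2)^2}{2}|g|^2 .
\]
Therefore
\[
\int|M|^2=J-\frac{N(N-4)}{4}R-\frac{(N-2)^2}{2}T .
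\]
Next, $\tr M=\Delta u+\frac{N}{2r}u_r$, and
\[
\int\Delta u\,\frac{u_r}{r}
=-\int\Big(\frac{|\nabla u|^2}{r^2}+\frac{\partial_r|\nabla u|^2}{2r}
-\frac{2u_r^2}{r^2}\Big)=\frac N2R+\frac{N-4}{2}T .
\]
Hence $\int(\tr M)^2=J+\frac{3N^2}{4}R+\frac{N(N-4)}{2}T$, and
\[
N\int\Big|M-\frac{\tr M}{N}\,\mathrm{Id}\Big|^2
=\int\big(N|M|^2-(\tr M)^2\big)
=(N-1)\Big(J-\frac{N^2}{4}R\Big)-\frac{N^2(N-3)}{2}T .
\]
Divide by $N-1$ and use $\int r^{-2}|\nabla u|^2=R+T$.\fin

\end{document}
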